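# Exact Speed Limits and Critical Orders of Non-Markovian Quantum Accelerated Dynamics via Time-Fractional Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Time-Fractional Schrödinger Equations (TFSEs) are used to simulate memory-assisted speedup in the Resonant Dissipative Jaynes-Cummings (RDJC) model. Recent numerical work on the Quantum Speed Limit (QSL) time concludes that Naber's TFSE is non-Markovian only above an undetermined critical order, and that Wei's TFSE is accurate at every order $\beta\in(0,1]$. This paper settles both questions analytically for the four TFSEs in use. The critical order is exactly $1/2$ for Naber's TFSE II and zero for the other three. Under Naber's TFSE the population revives before a scaled time $3\pi$ at every order, and the asymptotic laws of the QSL time are obtained with exact constants. Accuracy is then measured against exact zero-temperature reservoir dynamics. The excited-state amplitude of Naber's TFSE II is exact for a power-law reservoir at every $\beta<1$, and that of Naber's TFSE gives an exact population if and only if $\beta\ge1/2$. For every $\beta<1$, the smallest uniform error of Wei's TFSE over all such reservoirs is $1/2$, the worst possible value.

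## 1. Introduction

An environment with memory can return energy and information to a quantum system [1,2]. In the RDJC model, this backflow pushes the QSL time $\tau_{QSL}$ below the driving time $\tau$ [3,4]. The ratio $\tau_{QSL}/\tau$ is therefore a standard indicator of non-Markovian accelerated dynamics.

Four TFSEs have been used to simulate such dynamics. Naber's TFSE and Naber's TFSE II are built on the Caputo derivative [5]. XGF's TFSE [6] and Wei's TFSE [7] are built on the conformable derivative.

Wei et al. [8] computed the QSL time under Naber's TFSE and reported a Markovian to non-Markovian crossover at a critical order $\tilde\beta\in(0,1)$. The closest work is that of Wei, Wang, Xu, Chen and Wu [9]. It concludes that Wei's TFSE is accurate for all $\beta$, while Naber's TFSE is accurate only for large $\beta$. These conclusions rest on plots. The critical order is not determined, and accuracy is judged by qualitative trends.

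Other studies treat the Caputo equations with modulated coupling [10] or restore unitarity by a Dyson map [11,12]. In the latter setting, Ref. [12] observed numerically a limiting period $2\pi$ at unit coupling and a strong sensitivity to the coupling at small order.

Several ingredients of this paper are known. The conformable derivative is a change of the time variable [13]. A fractional equation of order $1/2$ arises from the quantum comb [14]. Decay near a photonic band edge was solved in Ref. [15], and photonic crystals were treated by fractional calculus in Ref. [16]. The spectral measure for decay into a symmetric power-law continuum was computed in Ref. [17], and its Mittag-Leffler Fourier transform is known from neutral fractional diffusion [18].

The main contributions are as follows. Here $G=\lambda\sqrt{n+1}$, where $\lambda>0$ is the coupling strength and $n$ the photon number.

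(1) The critical orders of all four TFSEs are determined. Under Naber's TFSE, $\tau_{QSL}<\tau$ whenever $G^{1/\beta}\tau\ge3\pi$, at every order. The positive critical order of Refs. [8,9] therefore does not exist.

(2) Sharp laws are proved for the QSL time under Naber's TFSE, at long times and at small orders. At a fixed driving time, the small-order transition lies in the coupling, at $G=1$.

(3) The orders at which each TFSE reproduces an exact reservoir model are classified. The ranking reverses that of Ref. [9]: only Naber's TFSE II is exact over the entire range.

Section 2 presents the equations and the model. Section 3 derives the QSL time. Section 4 compares the TFSEs in four respects, and Section 5 concludes.

## 2. Single-qubit Open System under Four TFSEs

Throughout, $\hbar=1$ and complex powers take their principal values.

### 2.1. Naber's TFSE and Naber's TFSE II

Let $D^\beta$ be the Caputo derivative. The two equations are $i^\beta D^\beta\psi=H\psi$ and $iD^\beta\psi=H\psi$. Their propagators are $E_\beta((-it)^\beta H)$ and $E_\beta(-it^\beta H)$, where $E_\beta(z)=\sum_{k\ge0}z^k/\Gamma(1+k\beta)$.

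The following known facts are used for $0<\beta<1$.

**(M1)** For $\operatorname{Re}z\ge0$ [5,19],

$$
E_\beta(-z^\beta)=\int_0^\infty e^{-rz}K_-(r)\,dr,\qquad 
E_\beta(z^\beta)=\frac{e^z}{\beta}-\int_0^\infty e^{-rz}K_+(r)\,dr,
$$

$$
K_\pm(r)=\frac{\sin\pi\beta}{\pi}\,\frac{r^{\beta-1}}{r^{2\beta}\mp2r^\beta\cos\pi\beta+1}>0 .
$$

These identities follow for $z>0$ by inverting the Laplace transforms $s^{\beta-1}/(s^\beta\pm1)$, and they extend by analyticity and continuity. Setting $z=0$ gives $\int K_-=1$ and $\beta\int K_+=1-\beta$.

**(M2)** As $\zeta\to\infty$ along a ray with $|\arg\zeta|<\pi-\pi\beta/2$, one has $E_\beta(-\zeta)=1/(\Gamma(1-\beta)\zeta)+O(|\zeta|^{-2})$ [19].

**(M3)** The function $E_\beta(-\zeta)$ is the Laplace transform of a probability measure on $[0,\infty)$ [20]. Its modulus is thus at most $1$ for $\operatorname{Re}\zeta\ge0$.

**(M4)** For $\zeta\ge0$, one has $E_\beta(-\zeta)\ge1/(1+\Gamma(1-\beta)\zeta)$ [21].

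### 2.2. XGF's TFSE and Wei's TFSE

These equations replace $D^\beta$ by the conformable derivative $t^{1-\beta}\,d/dt$. Their propagators are $\exp((-i)^\beta t^\beta H/\beta)$ and $\exp(-it^\beta H/\beta)$, respectively.

### 2.3. RDJC Model

The total Hamiltonian is

$$
H_{\rm Total}=\omega_0\sigma_+\sigma_-+\sum_j\omega_jb_j^\dagger b_j+\sum_j\lambda_j(\sigma_-b_j^\dagger+\sigma_+b_j).\tag{1}
$$

As in Refs. [8,9], a TFSE simulation keeps one resonant mode and starts from $|e,n\rangle$. In the basis $\{|e,n\rangle,|g,n+1\rangle\}$, the interaction is $H=G\sigma_x$. If the solution has components $c_e,c_g$, the excited-state probability and the inversion are

$$
P=\frac{|c_e|^2}{|c_e|^2+|c_g|^2},\qquad W=2P-1 .\tag{2}
$$

Both components are analytic for $t>0$, so $P$ extends continuously across any common zero.

All four solutions depend on $\lambda,n,t$ only through a scaled time. Write

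$$
\Omega=G^{1/\beta},\qquad y=\Omega t,\qquad x=\Omega\tau .
$$

Primes denote derivatives in $y$. At $\beta=1$, all four equations give $P=\cos^2y$.

The benchmark for accuracy is Eq. (1) itself, with the reservoir initially in its vacuum. Its spectral measure is $J=\sum_j\lambda_j^2\delta_{\omega_j-\omega_0}$. Continua are included by allowing any finite positive measure $J$ of compact support. The exact amplitude $c_J$ and its Laplace transform satisfy [1]

$$
c_J(t)=\int e^{-i\omega t}\mu_J(d\omega),\qquad 
\hat c_J(s)=\frac1{s+F_J(s)},\qquad F_J(s)=\int\frac{J(d\nu)}{s+i\nu},\tag{3}
$$

where the probability measure $\mu_J$ is the energy distribution of the initial state. The exact population is $P_J=|c_J|^2$.

Conversely, every compactly supported probability measure $\mu$ of mean zero is some $\mu_J$. To see this, take multiplication by $\omega$ on $L^2(\mu)$ and compress it to the complement of the constants. Let $J$ be the spectral measure of this compression in the vector $\omega$. The Schur complement formula then gives Eq. (3).

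## 3. QSL Time under Wei's TFSE and Naber's TFSE

The reduced state is $\operatorname{diag}(P,1-P)$ with $P(0)=1$. The operator-norm bound of Deffner and Lutz [3], used in Refs. [8,9], becomes

$$
R:=\frac{\tau_{QSL}}{\tau}=\frac{1-P(\tau)}{\int_0^\tau|\dot P|\,dt}=\frac{1-P(\tau)}{1-P(\tau)+2N},\qquad 
N=\int_0^\tau\max(\dot P,0)\,dt .\tag{4}
$$

The last form of $R$ is due to Xu et al. [4]. The quantity $N$ is the population backflow, and the evolution is called non-Markovian when $N>0$. By Eq. (4), this is equivalent to $R<1$. Moreover, $R\le1/(1+2N)$.

### 3.1. Wei's TFSE

Here $P(\tau)=\cos^2\theta$ with $\theta=G\tau^\beta/\beta$. Each completed interval of length $\pi/2$ in $\theta$ adds $1$ to $\int|\dot P|\,dt$. With $k=\lfloor2\theta/\pi\rfloor$,

$$
R=\frac{\sin^2\theta}{k+\sin^2(\theta-k\pi/2)},\qquad N\sim\frac{x^\beta}{\pi\beta}\quad(x\to\infty).\tag{5}
$$

Thus $R<1$ exactly when $\theta>\pi/2$. These are the ordinary Rabi oscillations of one mode, read on a different clock.

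### 3.2. Naber's TFSE

Let $0<\beta<1$ and $E_\pm(y)=E_\beta(\pm(-iy)^\beta)$. Then $c_e=(E_++E_-)/2$ and $c_g=(E_+-E_-)/2$. Define

$$
A(y)=\int_0^\infty e^{iry}K_-\,dr,\qquad B(y)=\beta\int_0^\infty e^{iry}K_+\,dr,\qquad L=1-e^{iy}B .
$$

By (M1), $E_-=A$ and $E_+=e^{-iy}L/\beta$. Also $|A|\le1$ and $|B|\le1-\beta$, so $|E_+|\ge1$. Equation (2) now reads

$$
W=\frac{2\operatorname{Re}q}{1+|q|^2},\qquad q=\frac{E_-}{E_+}=\frac{\beta e^{iy}A}{L}.\tag{6}
$$

The key observation is that $q$ has a spectral gap that does not depend on $\beta$.

**Lemma 1.** *There is an absolutely continuous probability measure $\sigma$ on $(1,\infty)$ such that $q(y)=\int e^{iry}\sigma(dr)$. In particular, $|q(y)|<1$ for $y>0$.*

*Proof.* Expanding $1/L$ gives $q=\beta\sum_{k\ge0}e^{i(k+1)y}AB^k$. The $k$-th term is the Fourier transform of a nonnegative density on $(k+1,\infty)$ with mass $\beta(1-\beta)^k$. These masses sum to $1$. ∎

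**Lemma 2.** *Put $\kappa=1+\tan(\pi\beta/2)$.*

*(a) $|B(y)|\le1/2$ for $y\ge2$, and $|B(y)|\le1/\ln(y/2)$ for $y>2$.*

*(b) For $y\ge2$, with an absolute implied constant,*

$$
W'=-2\beta\operatorname{Im}(e^{iy}A)+\beta\,O\!\left(|A||B|+\beta^2|A|^3+\kappa/y\right).\tag{7}
$$

*(c) $\int_0^2|W'|\,dy\le16e^2/\beta$.*

*Proof.* Set

$$
k_\pm(u)=e^uK_\pm(e^u)=\frac{\sin\pi\beta}{2\pi(\cosh\beta u\mp\cos\pi\beta)} .
$$

Both functions are even and decrease in $|u|$.

(a) For every real $v$, $\cosh v-\beta|\sinh v|\ge\sqrt{1-\beta^2}\ge\cos\pi\beta$. Hence $d\ln k_+/du\le1$, so $K_+$ is nonincreasing. It is therefore a positive mixture of indicators of intervals $[0,a]$. Since $|\int_0^ae^{iry}dr|\le\min(a,2/y)$,

$$
|B(y)|\le\beta\int_0^{2/y}K_+\,dr=\frac{\sin\pi\beta}{\pi}\int_0^{(2/y)^\beta}\frac{dw}{1-2w\cos\pi\beta+w^2}.
$$

For $y\ge2$, the evenness of $k_+$ bounds this by $(1-\beta)/2$. For $y>2$, the denominator is at least $(1-w)^2$, which gives the bound $\beta/((y/2)^\beta-1)\le1/\ln(y/2)$.

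(b) Write $A(y)=\int e^{ie^v}k_-(v-\ln y)\,dv$ and differentiate. This bounds $|yA'|$ by the total variation $2k_-(0)=\tan(\pi\beta/2)/\pi$. In the same way, $|yB'|\le2\beta k_+(0)\le2/\pi^2$.

Differentiating Eq. (6) gives

$$
q'=\beta e^{iy}\,\frac{iA+A'L+e^{iy}AB'}{L^2},\qquad |W'-2\operatorname{Re}q'|\le6|q|^2|q'| .\tag{8}
$$

For $y\ge2$, part (a) gives $|L|\ge1/2$, $L^{-2}=1+O(|B|)$ and $|q|\le2\beta|A|$. Substituting these into Eq. (8) proves Eq. (7).

(c) Since $|q|\le1\le|E_+|$, Eq. (8) gives $|W'|\le8|q'|\le8(|E_+'|+|E_-'|)$. A termwise bound on the power series and (M1) give $\int_0^2|E_\pm'|\,dy\le E_\beta(2^\beta)\le e^2/\beta$. ∎

**Theorem 1.** *Fix $0<\beta<1$. Under Naber's TFSE, as $x=G^{1/\beta}\tau\to\infty$,*

$$
P=\frac12+\frac{\beta x^{-\beta}}{\Gamma(1-\beta)}\left[\cos\left(x+\frac{\pi\beta}2\right)+o(1)\right],
$$

$$
N\sim\frac{\beta\,x^{1-\beta}}{\pi\Gamma(2-\beta)},\qquad 
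\frac{\tau_{QSL}}\tau\sim\frac{\pi\Gamma(2-\beta)}{4\beta}\,x^{\beta-1}.\tag{9}
$$

*Proof.* By (M2), $A(y)\sim e^{i\pi\beta/2}y^{-\beta}/\Gamma(1-\beta)$. Lemma 2(a) gives $B\to0$, so Eq. (6) yields the formula for $P$. Equation (7) becomes

$$
W'=-\frac{2\beta y^{-\beta}}{\Gamma(1-\beta)}\left[\sin\left(y+\frac{\pi\beta}2\right)+o(1)\right].
$$

Now $N=\frac12\int_0^x\max(W',0)\,dy$. The positive part of a sine has mean $1/\pi$, and $\int^xy^{-\beta}dy$ diverges. Bounded intervals contribute a constant by Lemma 2. This proves the law for $N$, and Eq. (4) gives $R\sim1/(4N)$. ∎

By Eqs. (5) and (9), the backflow under Naber's TFSE is asymptotically $\beta^2x^{1-2\beta}/\Gamma(2-\beta)$ times that under Wei's TFSE. Naber's TFSE therefore eventually has the larger backflow precisely when $\beta<1/2$.

## 4. Performance Comparisons of the Four TFSEs

### 4.1. Critical Orders for the Non-Markovian Memory Effects

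Define the critical order $\tilde\beta$ as the infimum of the orders for which $N>0$ at some driving time. Theorem 1 already gives $\tilde\beta=0$ for Naber's TFSE. The next result shows that the backflow begins within a bounded scaled time.

**Theorem 2.** *The following hold under Naber's TFSE.*

*(i) For every $\beta\in(0,1]$, $\tau_{QSL}<\tau$ whenever $x\ge3\pi$.*

*(ii) Let $\beta\le1/2$, $x\ge2$ and $m=\lfloor x/(2\pi)-1/12\rfloor$. Up to time $\tau$, the population rises from below $1/2$ to above $1/2$ at least $m$ times, and*

$$
N\ge\frac{\beta m}{4x^\beta},\qquad \frac{\tau_{QSL}}\tau\le\left(1+\frac{\beta m}{2x^\beta}\right)^{-1}.\tag{10}
$$

*Proof.* (i) The case $\beta=1$ is immediate. For $\beta<1$, let $S=\operatorname{Re}q=\int\cos(ry)\,\sigma(dr)$, which has the sign of $W$. Test $S$ against the Fourier transforms of Logan's two extremal functions [22,23]. Lemma 1 gives

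$$
I_1=\int_0^\pi S\sin y\,dy=\int\frac{1+\cos\pi r}{1-r^2}\,\sigma(dr)<0,
$$

$$
I_2=\int_0^{3\pi}S\sin^3\frac y3\,dy=\frac29\int\frac{1+\cos3\pi r}{(r^2-1)(r^2-1/9)}\,\sigma(dr)>0 .
$$

Both inequalities are strict because $\sigma$ is absolutely continuous.

Suppose that $W$ is nonincreasing on $[0,3\pi]$. Since $S(0)=1$ and $I_1<0$, there is $a\in(0,\pi)$ with $S\ge0$ on $[0,a]$ and $S\le0$ on $[a,3\pi]$. Define

$$
h(y)=\frac{\sin y}{\sin^3(y/3)}=\frac3{\sin^2(y/3)}-4\quad(0<y\le\pi),
$$

and put $h=0$ on $[\pi,3\pi]$. This function is nonincreasing and $h(a)>0$. Hence

$$
0\le\int_0^{3\pi}\big(h(y)-h(a)\big)S(y)\sin^3\frac y3\,dy=I_1-h(a)I_2<0,
$$

a contradiction. Thus $N>0$ once $x\ge3\pi$.

(ii) For $\beta\le1/2$, the denominator $1+2r^\beta\cos\pi\beta+r^{2\beta}$ of $K_-$ is a Bernstein function. Its reciprocal and $r^{\beta-1}$ are completely monotone, so $K_-$ is as well. By Bernstein's theorem, $K_-(r)=\int se^{-sr}\eta(ds)$ for a probability measure $\eta$ on $(0,\infty)$. Consequently,

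$$
A(y)=\int\frac{s(s+iy)}{s^2+y^2}\,\eta(ds)
$$

lies in the closed first quadrant. By (M1), (M4) and $\Gamma(1-\beta)\le\sqrt\pi$,

$$
\sqrt2\,|A|\ge\operatorname{Re}A+\operatorname{Im}A\ge\int\frac{s\,\eta(ds)}{s+y}=E_\beta(-y^\beta)\ge\frac1{1+\sqrt\pi\,y^\beta}.
$$

Since $|L|\le2$ and $2\sqrt2(1+\sqrt\pi)<7.85$, it follows that $|q|\ge q_0:=\beta x^{-\beta}/7.85$ on $[0,x]$.

As $\operatorname{Re}L>0$, the function $\Phi(y)=y+\arg A-\arg L$, with principal arguments, is a continuous argument of $q$. It satisfies $\Phi(0)=0$, and Lemma 2(a) gives $\Phi(x)\ge x-\pi/6$. Hence $\Phi$ first reaches $\pi,2\pi,\dots,2m\pi$ at points $y_1<\dots<y_{2m}\le x$. At these points,

$$
(-1)^kW(y_k)=\frac{2|q|}{1+|q|^2}\ge\frac{2q_0}{1+q_0^2}\ge\frac{\beta x^{-\beta}}4,
$$

where $|q|\le1$ and $q_0<0.064$ were used. So $P$ gains at least $\beta x^{-\beta}/4$ on each interval $[y_{2j-1},y_{2j}]$. This proves Eq. (10). ∎

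As an example, take the values $\beta=0.05$, $\lambda=0.5$, $n=40$ used in Ref. [9], with $\tau=1$. Then $x=10.25^{10}\approx1.28\times10^{10}$. Theorem 2 guarantees more than $2\times10^9$ revivals, $N>7\times10^6$ and $R<10^{-7}$. Wei's TFSE gives $N=20$ for the same values.

**Theorem 3.** *XGF's TFSE and Wei's TFSE have backflow at every order. Under Naber's TFSE II, $\tau_{QSL}=\tau$ for all $\tau>0$ if and only if $\beta\le1/2$.*

*Proof.* Wei's TFSE is covered by Eq. (5). For XGF's TFSE, Eq. (2) gives

$$
W=\frac{\cos(2\theta\sin(\pi\beta/2))}{\cosh(2\theta\cos(\pi\beta/2))},
$$

which changes sign infinitely often.

For Naber's TFSE II, write $c_e=c$ and $c_g=-iu$, so that $P=c^2/(c^2+u^2)$. The equation gives

$$
c(y)=E_{2\beta}(-y^{2\beta}),\qquad u(y)=\int_0^y\frac{v^{\beta-1}}{\Gamma(\beta)}\,c(y-v)\,dv .\tag{11}
$$

Their Laplace transforms in $y$ are $s^{2\beta-1}/(s^{2\beta}+1)$ and $s^{\beta-1}/(s^{2\beta}+1)$.

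Let $\beta<1/2$. Neither transform has a pole on the principal sheet, so inversion along the cut gives $c=\int_0^\infty e^{-ry}K\,dr$ and $u=\int_0^\infty e^{-ry}\chi K\,dr$, where

$$
K(r)=\frac{r^{2\beta-1}\sin2\pi\beta}{\pi|1+r^{2\beta}e^{2\pi i\beta}|^2}>0,\qquad \chi(r)=\frac{r^{-\beta}-r^\beta}{2\cos\pi\beta}.
$$

Thus $c>0$, and $u>0$ by Eq. (11). The ratio $u/c$ is the mean of $\chi$ under the probability density $e^{-ry}K/c$. Its derivative is $-\operatorname{Cov}(r,\chi(r))$, which is positive because $\chi$ is strictly decreasing. Hence $P$ decreases.

For $\beta=1/2$, one has $c=e^{-y}$, and $u/c=\int_0^ye^v(\pi v)^{-1/2}dv$ again increases.

Let $\beta>1/2$. The function $c$ is bounded, as shown independently in Section 4.3. Its Laplace transform tends to $0$ as $s\downarrow0$, so $c$ cannot stay nonnegative. At its first zero, $u>0$ by Eq. (11), and therefore $P=0$. By analyticity, $P>0$ just afterwards, so backflow occurs. ∎

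**Table 1.** Orders at which the evolution is non-Markovian.

| TFSE | Reported in Ref. [9] | Proved here |
|---|---|---|
| Naber's TFSE | $(\tilde\beta,1]$ with unknown $\tilde\beta>0$ | $(0,1]$ |
| Naber's TFSE II | not determined | $(1/2,1]$ |
| XGF's TFSE | not determined | $(0,1]$ |
| Wei's TFSE | $(0,1]$ | $(0,1]$ |

### 4.2. Conditions for Accelerated Evolution at a Fixed Driving Time

If $G\ge1$ and $G\tau\ge3\pi$, Theorem 2 gives $R<1$ at all orders simultaneously. For an arbitrary fixed driving time, the behavior at small order is decided by $G$.

**Theorem 4.** *Fix $\tau>0$ and $G>0$, and consider Naber's TFSE as $\beta\to0$.*

*(i) If $G<1$, then $\tau_{QSL}=\tau$ for all sufficiently small $\beta$.*

*(ii) If $G>1$, then*

$$
N\sim\frac{\beta\,G^{1/\beta}\tau}{\pi(1+G)},\qquad \frac{\tau_{QSL}}\tau\sim\frac{\pi(1+G)}{4\beta\tau}\,G^{-1/\beta}.\tag{12}
$$

*Proof.* (i) Put $w=Gt^\beta$ and $\zeta=we^{-i\pi\beta/2}$. Then $c_g/c_e=\zeta f_\beta(\zeta)$, where

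$$
f_\beta(\zeta)=\frac{\sum_k\zeta^{2k}/\Gamma(1+(2k+1)\beta)}{\sum_k\zeta^{2k}/\Gamma(1+2k\beta)} .
$$

By dominated convergence, both series tend to $1/(1-\zeta^2)$ locally uniformly in the unit disc. Hence $f_\beta\to1$ and $df_\beta/d\zeta\to0$ locally uniformly there.

For small $\beta$, one has $w\le(1+G)/2$ on $[0,\tau]$, and so

$$
w\frac d{dw}\ln\left|\frac{c_g}{c_e}\right|=1+\operatorname{Re}\left(\frac\zeta{f_\beta}\frac{df_\beta}{d\zeta}\right)>0 .
$$

Thus $P$ decreases on $[0,\tau]$.

(ii) The power series gives $E_\beta(-\zeta)\to1/(1+\zeta)$ for $|\zeta|<1$. By (M3) and Vitali's theorem, the convergence is locally uniform on $\operatorname{Re}\zeta>0$.

On $[\beta x,x]$, one has $y^\beta\to G$ and $y\to\infty$ uniformly. Hence $A\to1/(1+G)$ and $B\to0$ uniformly, and Eq. (7) gives

$$
W'=-\frac{2\beta}{1+G}\,[\sin y+o(1)] .
$$

This interval contributes $(1+o(1))\beta x/(\pi(1+G))$ to $N$. By Lemma 2, the intervals $[2,\beta x]$ and $[0,2]$ contribute $O(\beta^2x)$ and $O(1/\beta)$. Both are $o(\beta x)$. Finally, $|W(x)|\le4\beta$, so Eq. (4) gives $R\sim1/(4N)$. ∎

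Small orders are therefore Markovian within a fixed window when $G<1$, and strongly non-Markovian when $G>1$. The comparison of QSL times in Ref. [9] uses $n=40$ and $\lambda\ge0.2$, so it lies entirely in the second regime.

### 4.3. Simulation Accuracy against Exact Reservoir Dynamics

Ref. [9] judges accuracy by how the oscillations of $R$ respond to $\lambda$. In every TFSE, however, $R$ depends only on $\beta$ and $x$. Increasing $\lambda$ merely compresses the time axis, so a quantitative criterion is needed.

For a predicted population $p(t)$, define

$$
\delta(p)=\inf_J\ \sup_{t\ge0}|p(t)-P_J(t)| .
$$

This is the error against the most favorable reservoir. A TFSE is called *exact* at order $\beta$ if $\delta(|c_e|^2)=0$. Here $c_e$ is not renormalized, and the probability $1-|c_e|^2$ is assigned to the reservoir. For Wei's TFSE, $|c_e|^2=P$. At $\beta=1$, all four equations are exact with $J=G^2\delta_0$.

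**Theorem 5.** *Let $0<\beta<1$.*

*(i) Naber's TFSE II is exact. If $J_\Lambda$ is the restriction to $|\nu|\le\Lambda$ of the density*

$$
J(\nu)=\frac{G^2\sin\pi\beta}{\pi}\,|\nu|^{1-2\beta},\tag{13}
$$

*then*

$$
\sup_{t\ge0}|c_e(t)-c_{J_\Lambda}(t)|\le\frac{18\,G^2}{\beta\,\Lambda^{2\beta}} .\tag{14}
$$

*(ii) Naber's TFSE is exact if and only if $\beta\ge1/2$. For $\beta>1/2$, one has $P_{J_\Lambda}\to|c_e|^2$ uniformly in time as $\Lambda\to\infty$, for the band-edge density*

$$
J(\nu)=\frac{G^2|\sin2\pi\beta|}{\pi}\,|\nu|^{1-2\beta}\,\mathbf 1_{\nu<0}.\tag{15}
$$

*(iii) XGF's TFSE is not exact. Wei's TFSE has $\delta=1/2$, the largest value possible for a continuous $p$ with values in $[0,1]$ and $p(0)=1$. Already on $[0,2t_*]$, with $t_*=(\pi\beta/G)^{1/\beta}$, its error against every $P_J$ is at least $\frac15\sin^2(2^\beta\pi)>0$.*

*(iv) The normalized population (2) of Naber's TFSE has $\delta(P)<1/2$.*

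*Proof.* For the two Caputo equations, the Laplace transform in $t$ is $\hat c_e=1/(s+F)$, with

$$
F(s)=G^2s^{1-2\beta}\ \ \text{(Naber II)},\qquad F(s)=iG^2(is)^{1-2\beta}\ \ \text{(Naber)}.
$$

Use $\int_0^\infty v^{a-1}(v+z)^{-1}dv=\pi z^{a-1}/\sin\pi a$ for $0<a<1$, pairing $\nu$ with $-\nu$ in case (13). This gives $F_{J_\Lambda}\to F$ on $\operatorname{Re}s>0$ for the densities (13) and (15), respectively.

By Eq. (3), any vague limit $\mu$ of $\mu_{J_\Lambda}$ then satisfies $\int\mu(d\omega)/(s+i\omega)=\hat c_e(s)$. Uniqueness of the Laplace transform gives $c_e(t)=\int e^{-i\omega t}\mu(d\omega)$. Since $c_e(0)=1$, $\mu$ is a probability measure and $|c_e|\le1$.

The measure $\mu$ has no atom at $0$, because $s\hat c_e(s)\to0$ as $s\downarrow0$. Where $\omega\ne0$ and $J(\omega)>0$, one has $\operatorname{Re}F(-i\omega)=\pi J(\omega)$. Stieltjes inversion shows that $\mu$ has there the density

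$$
\rho(\omega)=\frac{J(\omega)}{|s+F(s)|^2}\bigg|_{s=-i\omega}.\tag{16}
$$

The same formula with $F_{J_\Lambda}$ gives the density of $\mu_{J_\Lambda}$ at such points with $|\omega|<\Lambda$.

(i) Put $s=-i\omega$ and $w=G^2|\omega|^{-2\beta}$. Then

$$
|s+F|=|\omega|\,|1+we^{i\pi\beta}|\ge|\omega|\sin\pi\beta .
$$

For $0<|\omega|\le\Lambda/2$,

$$
|F-F_{J_\Lambda}|=\int_\Lambda^\infty\frac{2|\omega|J(\nu)}{\nu^2-\omega^2}\,d\nu\le\varepsilon|\omega|\sin\pi\beta,\qquad \varepsilon=\frac{4G^2}{3\pi\beta\Lambda^{2\beta}} .
$$

By Eq. (16), $\mu_{J_\Lambda}\ge(1+\varepsilon)^{-2}\mu\ge(1-2\varepsilon)\mu$ on this set. With $w_0=G^2(2/\Lambda)^{2\beta}$, the remaining mass is

$$
\mu(|\omega|>\Lambda/2)=\frac{\sin\pi\beta}{\pi\beta}\int_0^{w_0}\frac{dw}{|1+we^{i\pi\beta}|^2}\le2w_0 .
$$

The last bound follows from $|1+we^{i\pi\beta}|\ge1-w$ when $w_0\le1/2$, and it is trivial otherwise.

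Both measures have mass $1$, so their total variation distance satisfies

$$
\|\mu-\mu_{J_\Lambda}\|=2(\mu-\mu_{J_\Lambda})_+(\mathbb R)\le4\varepsilon+4w_0\le\frac{18G^2}{\beta\Lambda^{2\beta}} .
$$

This proves Eq. (14).

(ii) Section 3.2 gives $|c_e|\to1/(2\beta)$ as $t\to\infty$. For $\beta<1/2$ this exceeds $1$, so $\delta>0$. For $\beta=1/2$, one has $c_e=e^{-iG^2t}$, and $J=0$ gives the same population.

Let $\beta>1/2$. For $\omega>0$,

$$
s+F(s)\big|_{s=-i\omega}=-i(\omega-G^2\omega^{1-2\beta}).
$$

The bracket is real and vanishes only at $\omega=\Omega$, where its derivative is $2\beta$. Hence $\mu$ consists of an atom of weight $1/(2\beta)$ at $\Omega$ and the density $\rho$ on $\omega<0$.

The difference $F-F_{J_\Lambda}=\int_{-\infty}^{-\Lambda}J(\nu)(s+i\nu)^{-1}d\nu$ tends to zero, with its derivative, uniformly for bounded $s$. Therefore $\mu_{J_\Lambda}$ has an atom at some $\Omega_\Lambda\to\Omega$ whose weight tends to $1/(2\beta)$.

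The rest of $\mu_{J_\Lambda}$ has mass tending to $\int\rho$, and its density tends pointwise to $\rho$ on $\omega<0$. By Scheffé's argument, this rest converges to $\rho\,d\omega$ in total variation. Thus, uniformly in $t$,

$$
c_{J_\Lambda}(t)=\frac{e^{-i\Omega_\Lambda t}}{2\beta}+\int e^{-i\omega t}\rho(\omega)\,d\omega+o(1).
$$

On bounded time intervals this converges uniformly to $c_e$. At large times the integral is small by the Riemann-Lebesgue lemma, so both moduli are close to $1/(2\beta)$. The populations therefore converge uniformly on $[0,\infty)$.

(iii) For XGF's TFSE, $c_e=\cosh(e^{-i\pi\beta/2}Gt^\beta/\beta)$ is unbounded.

For Wei's TFSE, note that Eq. (3) gives $P_J(t)=\int\cos(\omega t)\,\xi(d\omega)$. Here $\xi$ is the probability measure obtained by convolving $\mu_J$ with its reflection. With $p_0=\xi(\{0\})$,

$$
\sup_{a\ge0}\left|\frac1T\int_a^{a+T}P_J\,dt-p_0\right|\le\int_{\omega\ne0}\min\left(1,\frac2{|\omega|T}\right)\xi(d\omega)\longrightarrow0
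$$

as $T\to\infty$.

The phase $Gt^\beta/\beta$ tends to infinity while its derivative tends to zero. For each $T$, there are thus windows of length $T$ on which $\cos^2(Gt^\beta/\beta)$ is arbitrarily close to $1$, and others on which it is arbitrarily close to $0$. The uniform error is at least $\max(p_0,1-p_0)\ge1/2$.

For the upper bound, put $b=2^{-1/2}$ and

$$
P_\gamma(t)=\left[b+(1-b)\left(\frac{\sin\gamma t}{\gamma t}\right)^2\right]^2 .
$$

The bracket is the Fourier transform of a symmetric, compactly supported probability measure. By Section 2.3, $P_\gamma$ is an exact population. It takes values in $[1/2,1]$, and as $\gamma\to\infty$ it tends to $1/2$ uniformly on $t\ge t_0$, for each $t_0>0$. Given $p$ as in the statement, choose $t_0$ with $p\ge1/2$ on $[0,t_0]$. It follows that $\delta(p)\le1/2$.

Finally, $1-\cos2v\le4(1-\cos v)$ implies $1-P_J(2t_*)\le4(1-P_J(t_*))$. Wei's TFSE predicts $1$ at $t_*$ and $\cos^2(2^\beta\pi)$ at $2t_*$. An error of at most $d$ at both times therefore forces $\sin^2(2^\beta\pi)-d\le4d$.

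(iv) Lemma 1 gives $0<P<1$ for $t>0$, and Theorem 1 gives $P\to1/2$. Choose $t_0>0$ with $P\ge3/4$ on $[0,t_0]$. Then $\sup_{t\ge t_0}|P-1/2|<1/2$, so $\sup_{t\ge t_0}|P-P_\gamma|<1/2$ for some $\gamma$. On the compact interval $[0,t_0]$, the continuous function $|P-P_\gamma|$ is also everywhere below $1/2$. ∎

**Table 2.** Accuracy of the four TFSEs.

| TFSE | Orders at which it is exact | Reservoir for $\beta<1$ |
|---|---|---|
| Naber's TFSE II | $(0,1]$ | symmetric power law (13) |
| Naber's TFSE | $[1/2,1]$ | band edge (15), decoupled at $\beta=1/2$ |
| XGF's TFSE | $\{1\}$ | none |
| Wei's TFSE | $\{1\}$ | none |

Theorem 5 also explains the critical order in Theorem 3. By the proof of that theorem, the limiting exact population $E_{2\beta}(-y^{2\beta})^2$ is monotone if and only if $\beta\le1/2$. At $\beta=1/2$ the density (13) is flat, and backflow appears precisely when it is peaked at resonance.

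As a check on part (ii), $\beta=3/4$ gives the inverse-square-root band edge and the trapped population $4/9$. This agrees with the solution of Ref. [15] for an atom at the edge.

### 4.4. Simulation Efficiency for the QSL Time

Ref. [9] reports that Wei's propagator is cheaper to evaluate, and that finding is not disputed here. Equation (5) also removes the need for numerical integration.

For Naber's TFSE, there is a further cost in time resolution. A grid with $M$ steps records a backflow of at most $M$, since $P$ can rise by at most $1$ per step. By Theorem 4, when $G>1$ and $\beta$ is small, recovering a fixed fraction of $N$ from sampled populations needs at least of order $\beta G^{1/\beta}\tau$ points.

In the example after Theorem 2, a $2000$-point trajectory misses more than $99.9\%$ of the backflow. Unresolved oscillations of small amplitude are thus a possible source of the apparent critical order. Equations (9), (10) and (12) require no sampling.

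## 5. Conclusion

This paper has replaced the numerical comparison of TFSEs in the RDJC model by exact results. Naber's TFSE produces non-Markovian accelerated dynamics at every order, starting no later than $3\pi G^{-1/\beta}$. For $\beta<1$, its QSL time ratio decays as $\tau^{\beta-1}$ with an explicit constant. Among the four equations, only Naber's TFSE II has a positive critical order, and it equals $1/2$. That equation is also the only one whose excited-state amplitude is exact at every order. Wei's TFSE conserves probability, but for $\beta<1$ it approximates no time-independent vacuum reservoir uniformly in time.

The constant $3\pi$ is not claimed to be optimal. Exactness in Theorem 5(i,ii) concerns the unnormalized amplitude, and for the normalized population of Naber's TFSE only $\delta<1/2$ is proved. Determining that distance, and extending the comparison to thermal reservoirs, remain open.
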